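# Adaptive circuit depth for non-solvable anyons

Claude

*Autonomous unpublished manuscript*

## Abstract

Bravyi, Kim, Kliesch and Koenig gave constant-depth adaptive local circuits that prepare the ground state, create distant anyon pairs and measure topological charge in the quantum double model of a solvable group. They asked whether solvability is needed. We prove that it is needed for the last two tasks when, as in their construction, the circuit acts along the ribbon.

More generally, consider a ribbon of length $L$ and circuits confined to distance $w$ from it. For every non-solvable group, depth $\Omega(\min\{\log L/\log w,\sqrt{\log L}\})$ is necessary. This bound is unconditional and allows arbitrary classical feedback. For every finite group, depth $O(\log L/\log w)$ suffices, so the bounds match for $w\ge 2^{\sqrt{\log L}}$. We also determine which anyon types can be created in constant depth at bounded width. Finally, we prepare the ground state for every finite group in depth $O(\log\log L)$ with a constant density of ancillas.

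## 1 Introduction

Computing with Kitaev's quantum double model of a finite group $G$ [1] rests on three operations:

1. preparing the ground state,
2. creating a specified anyon pair at the ends of a ribbon,
3. measuring, non-destructively, the topological charge inside a closed ribbon.

For solvable $G$, Bravyi, Kim, Kliesch and Koenig [2] realized all three in constant depth, using local gates, measurements and global classical feedback. Their circuits for the last two operations touch only qudits along the ribbon. They left non-solvable groups open and suggested a complexity-theoretic obstruction related to Barrington's theorem [3].

With polynomial workspace there is no such obstruction. Folkertsma and Speelman [4] recently proved that logarithmic-depth circuits can be compressed to constant depth using fan-out. Their result does not settle the original question, in which the lattice geometry is fixed and each edge carries a bounded number of qudits. We work in that setting.

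Write $G^{(0)}=G$ and $G^{(j+1)}=[G^{(j)},G^{(j)}]$, and let $P$ be the last term of this series. Thus $P=[P,P]$, and $P$ is trivial exactly when $G$ is solvable. An anyon label is a pair $(C,\pi)$, where $C$ is a conjugacy class and $\pi$ is an irreducible representation of the centralizer of an element of $C$. Call the label *solvable* if $P$ commutes with every element of $C$ and $\pi$ is trivial on $P$. A circuit has *width* $w$ if it acts only within distance $w$ of the ribbon.

**Theorem 1.1 (informal).** Let $G$ be a finite group and $2\le w\le L$. The following hold for exact adaptive local circuits.

1. The ground state on an $L\times L$ lattice can be prepared in depth $O(\log\log L)$.
2. Pair creation and charge measurement at length $L$ can be performed with width $w$ in depth $O(\log L/\log w)$.
3. If $G$ is not solvable, width-$w$ circuits need depth $\Omega(\min\{\log L/\log w,\sqrt{\log L}\})$ to measure charge. The same holds for creating any pure charge $(\{e\},\pi)$ that is not solvable.
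4. An anyon pair can be created in constant depth and bounded width if and only if its label is solvable.

This turns the ribbon results of [2] into an equivalence.

**Corollary 1.2.** Charge measurement has constant-depth, bounded-width circuits if and only if $G$ is solvable. The same holds for pair creation of all anyon types. If $G$ is solvable of derived length $d$, such circuits need at least $(d-1)/2$ measurement rounds.

For $G=A_5$, no nontrivial anyon can be created in constant depth along the ribbon. Width $L^\gamma$ restores constant depth for any fixed $\gamma>0$, and polynomial width is necessary.

To prove the lower bounds, we purify the strip around the ribbon by a reference system on which $G$ acts. In the ground state, the action on a half-line can be reproduced by a unitary at its endpoint. After a charge pair is created, this fails for half-lines but still holds for intervals between the charges. We show that a measurement round preserves the interval property backwards in time. Given that, it preserves the half-line property forwards in time. Each round enlarges the endpoint regions and replaces the group by its commutator subgroup. The subgroup $P$ survives any number of these replacements.

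We now turn to earlier work. Tantivasadakarn, Vishwanath and Verresen [5] conjectured that non-solvable order is out of reach of finitely many measurement rounds. The constructions of [2] were extended to solvable anyon theories in [6]. There are no-go theorems for unitary string operators [7, 2] and for restricted single-round preparation protocols [8]. For symmetric adaptive circuits on a chain, the phases are known to collapse for nilpotent groups [9]. We know of no earlier lower bound for the tasks above that covers an arbitrary constant number of rounds.

On the constructive side, the best depth we know of for general $G$ in the lattice geometry is $O(\log L)$, due to Lu, Lessa, Kim and Hsieh [10]. Constant depth [4], and even three rounds [11], suffice if polynomially many ancillas and a different geometry are allowed. Grewal and Parham [11] ask whether a bound on rounds independent of $G$ survives in the lattice geometry with linearly many ancillas. Their question concerns ground states. Corollary 1.2 gives a negative answer to its analogue for bounded-width ribbon circuits.

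Several of our tools are borrowed. Localizing a symmetry at endpoints is the idea behind string order [12]. Commutators of localized operators were used by Bravyi and König [13], and commutators in perfect groups by Barrington [3]. The chain-rule argument in Lemma 3.4 is familiar from de Finetti theorems [14]. Our upper bounds combine [4] with lattice refinement [15] and parallel prefix computation [16].

Two questions remain open. We prove no lower bound for ground state preparation, so the conjecture of [5] about states is not settled here. Our bounds at bounded width also leave a gap below $\log L$.

### Outline

Section 2 fixes the model. Section 3 proves the lower bounds. Section 4 treats ground state preparation, Section 5 group multiplication, and Section 6 the circuits for ribbon operators and charge measurements.

## 2 The quantum double model and adaptive circuits

### 2.1 Ground state and ribbon operators

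We use a square patch of the square lattice, with a qudit $\mathbb C^{|G|}$ on every oriented edge. For a $G$-valued function $\theta$ on the vertices, let $\mathsf d\theta$ assign $\theta(p)\theta(q)^{-1}$ to the edge with head $p$ and tail $q$. The ground state is [2, Appendix C]

$$\Psi\propto\sum_\theta|\mathsf d\theta\rangle. \tag{1}$$

The vertex operator $A_v^g$ acts on the edges at $v$. It implements $\theta(v)\mapsto g\theta(v)$ and fixes $\Psi$.

Our open ribbons are straight. Put $v_j=(j,0)$ and $v_j'=(j,1)$. For $1\le j\le L$, let $y_j$ label the edge from $v_j$ to $v_{j-1}$, and let $x_j$ label the edge from $v'_{j-1}$ to $v_{j-1}$. With $\hat y_j=y_1\cdots y_j$ and $\hat y_0=e$, define a representation of $G$ by

$$\Lambda^h:\quad x_j\longmapsto \hat y_{j-1}^{-1}h\,\hat y_{j-1}\,x_j\qquad(1\le j\le L).$$

Let $C=\{p_ir_Cp_i^{-1}\}_i$ be a conjugacy class, $E(C)$ the centralizer of $r_C$, and $\pi$ an irreducible unitary representation of $E(C)$. Up to normalization, the anyonic ribbon operators [17, 2] are

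$$F=f(\hat y_L)\,\Lambda^h,\qquad h=p_ir_C^{-1}p_i^{-1},\qquad f(p_ikp_{i'}^{-1})=\pi(k^{-1})_{jj'}\quad(k\in E(C)), \tag{2}$$

with $f=0$ elsewhere. The indices $i,i',j,j'$ are arbitrary but fixed. *Pair creation* is the task of mapping $\Psi$ to $F\Psi/\|F\Psi\|$.

Our closed ribbons have their $y$-edges on the perimeter of an $L\times L$ square and their $x$-edges attached outside it. The operators $\Lambda^h$ are defined by the same rule. The *charge measurement* [17] first determines the class $C$ of the holonomy $g$, the ordered product of all $y$-labels. It then projects onto an isotypic component $\pi$ of the representation $h\mapsto\Lambda^h$ of the centralizer of $g$. The task is to perform this projective measurement on an arbitrary input, returning $(C,\pi)$ and the projected state.

### 2.2 Adaptive circuits

Each edge carries a bounded number of ancilla qudits of bounded dimension, initially in a product state. A layer applies gates to disjoint pairs of qudits on equal or adjacent edges, and may then measure qudits in the computational basis. Every choice may depend arbitrarily on earlier outcomes. We write $T$ for the number of layers and $R$ for the number of layers with measurements, taking $1\le R\le T$. Distances are measured in the maximum norm. Constants may depend on $G$ and on the ancilla bounds.

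For positive operators, define the fidelity and the Bures distance by

$$\mathcal F(\rho,\sigma)=\|\sqrt\rho\sqrt\sigma\|_1,\qquad \beta(\rho,\sigma)^2=\operatorname{tr}\rho+\operatorname{tr}\sigma-2\mathcal F(\rho,\sigma).$$

The function $\beta$ is a metric that contracts under channels, and $\beta(\sum_i\rho_i,\sum_i\sigma_i)^2\le\sum_i\beta(\rho_i,\sigma_i)^2$. Uhlmann's theorem says that

$$\min_{V\text{ unitary on }\Gamma}\|\phi-V\psi\|=\beta\big(\operatorname{tr}_\Gamma|\phi\rangle\langle\phi|,\ \operatorname{tr}_\Gamma|\psi\rangle\langle\psi|\big). \tag{3}$$

The *error* of a circuit is the Bures distance between the actual and ideal outputs after the ancillas and intermediate outcomes are discarded. For charge measurement, the output includes the reported label, and we maximize over inputs entangled with a reference.

## 3 Depth lower bounds for adaptive circuits

For open ribbons we assume that the rectangle $[-w,L+w]\times[-w,w]$ lies in the interior of the lattice, with $w\ge1$. Let $Z(C)$ be the normal subgroup of elements that commute with all of $C$.

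**Theorem 3.1.** There is a constant $c_0$ with the following property. Suppose a circuit of width $w$ and depth $T$, with $R$ rounds and error at most $2^{-c_0R}$, performs either of these tasks:

- (a) pair creation for $(C,\pi)$, where $\pi$ is nontrivial on $Z(C)^{(2R+1)}$;
- (b) charge measurement, where $G^{(2R+1)}\neq\{e\}$.

Then $L\le(2^RwT)^{c_0R}$.

The remaining non-solvable labels are covered by a second theorem. Its depth bound is weaker, but it holds at any fixed fidelity.

**Theorem 3.2.** There is a constant $c_1$ with the following property. Suppose $P\not\subseteq Z(C)$. If a circuit of width $w$ and depth $T$ with $R$ rounds creates a pair $(C,\pi)$ with fidelity $\mathcal F>0$, then

$$\log L\le c_1\,5^R\log(2wT/\mathcal F).$$

In particular, $T=\Omega(\log\log L)$ for fixed $w$ and $\mathcal F$.

We first prove statements about abstract chains and then apply them to the strip.

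### 3.1 Chains with an untouched reference

A *chain* has finite-dimensional sites $0,\dots,n+1$. The sites $1,\dots,n$ form its *bulk*. Every site contains a reference register carrying a unitary representation of a finite group $H$. For a set $I$ of sites, $U_I(k)$ denotes the action of $k\in H$ on the reference registers in $I$. Put $\kappa=|H|$.

A *protocol* starts from a unit vector and alternates $R+1$ unitaries with $R$ measurement rounds, all chosen adaptively. We require the following.

- No operation acts on a reference register.
- Conjugation by any of the unitaries, or by its inverse, spreads the support of an operator by at most one site.
- A round measures some qudits in the computational basis and discards them.
- Every vector that occurs has Schmidt rank at most $2^\chi$ across every cut between consecutive sites, where $\chi\ge1$ is an integer.

Discarding loses no generality, since site dimensions are unrestricted and a measured qudit can be replaced by a fresh one. Merging consecutive sites preserves all four conditions.

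The state at any time is a *family* $\Phi=(\Phi_\tau)$ of unnormalized vectors indexed by the record $\tau$ of outcomes. We regard it as a vector in the direct sum, so $\|\Phi\|^2=\sum_\tau\|\Phi_\tau\|^2$. Operators act on each member and may depend on $\tau$.

For a subgroup $K\subseteq H$ and disjoint sets of sites $I,\Gamma$, define

$$d_K(I,\Gamma;\Phi)=\max_{k\in K}\ \min_{V\text{ unitary on }\Gamma}\|(U_I(k)-V)\Phi\|.$$

We use two special cases.

- $a_K(\ell;\Phi)$ is the maximum of $d_K(I,\Gamma^-\cup\Gamma^+;\Phi)$ over consecutive nonempty bulk intervals $\Gamma^-,I,\Gamma^+$ with $|\Gamma^\pm|=\ell$.
- $b_K(\ell;\Phi)$ is the maximum of $d_K(\Gamma^>,\Gamma;\Phi)$ over bulk intervals $\Gamma$ of length $\ell$. Here $\Gamma^>$ consists of all sites to the right of $\Gamma$.

An empty maximum is zero. Both quantities are nonincreasing in $\ell$, and they change by at most $2\varepsilon$ if $\Phi$ changes by $\varepsilon$ in norm. For a protocol unitary $W$,

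$$a_K(\ell+2;W^{\pm1}\Phi)\le a_K(\ell;\Phi),\qquad b_K(\ell+2;W^{\pm1}\Phi)\le b_K(\ell;\Phi). \tag{4}$$

To see this, take $V$ on the central $\ell$ sites of each interval of length $\ell+2$. Conjugate it by $W^{\pm1}$, which commutes with every $U_I(k)$. Then absorb the group action on the extra sites into the resulting unitary.

A measurement round decomposes $\Phi_\tau=\sum_m|m\rangle\otimes\Phi^+_{\tau m}$ and produces the family $\Phi^+$. Let $m_\Gamma$ denote the outcomes in $\Gamma$. A unitary on $\Gamma$ is *compatible* if it has the form $V=\sum_{m_\Gamma}|m_\Gamma\rangle\langle m_\Gamma|\otimes V_{m_\Gamma}$. In that case

$$\|(U_I(k)-V)\Phi_\tau\|^2=\sum_m\|(U_I(k)-V_{m_\Gamma})\Phi^+_{\tau m}\|^2. \tag{5}$$

Define $\tilde a_K(\ell;\Phi)$ like $a_K(\ell;\Phi)$, but minimizing only over compatible unitaries. It is nonincreasing in $\ell$ and is at least $a_K(\ell;\Phi)$.

### 3.2 A single measurement round

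The first lemma combines three approximate identities into a fourth. Its conclusion does not involve the operators $B$ and $B'$.

**Lemma 3.3.** Let $I,I',Y,Y',Z$ be sets of sites with $I'\cup Y'\subseteq I$, $Y\cap I=\emptyset$ and $Y'\cap(I'\cup Z)=\emptyset$. Suppose that for each $k\in K$ there are unitaries $B(k)$, $B'(k)$, $D(k)$ on $Y$, $Y'$, $Z$, respectively, with

$$\|(U_I(k)-B(k))\Phi\|\le\delta_1,\quad \|(U_{I'}(k)-B'(k))\Phi\|\le\delta_1,\quad \|(U_{Y'}(k)-D(k))\Phi\|\le\delta_2 .$$

Then for each $g\in[K,K]$ there is a unitary $V$ on $Z$ with

$$\|(U_{I'\setminus Z}(g)-V)\Phi\|\le\kappa(4\delta_1+2\delta_2).$$

Moreover, $V$ is a word in the operators $D(k)^{\pm1}$ and on-site group actions, and this word does not depend on the record.

*Proof.* Fix $k,k'\in K$ and put

$$X=U_{I\setminus Y'}(k)D(k),\qquad X'=U_{I'}(k'),\qquad B=B(k),\qquad B'=B'(k').$$

Then $\|(X-B)\Phi\|\le\delta_1+\delta_2$ and $\|(X'-B')\Phi\|\le\delta_1$. Each of the pairs $(X,B')$, $(X',B)$ and $(B,B')$ has disjoint supports. Hence

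$$XX'\Phi\approx XB'\Phi=B'X\Phi\approx B'B\Phi=BB'\Phi\approx BX'\Phi=X'B\Phi\approx X'X\Phi,$$

with total error at most $4\delta_1+2\delta_2$. So $X^{-1}X'^{-1}XX'$ moves $\Phi$ by at most this amount.

Outside $Z$, both $X$ and $X'$ act site by site. Their commutator therefore equals $U_{I'\setminus Z}(k^{-1}k'^{-1}kk')$ times a word of the stated form on $Z$. Every $g\in[K,K]$ is a product of at most $\kappa$ commutators. Multiplying the corresponding unitaries and adding the errors proves the claim. ∎

The difficulty with feedback is that a unitary suited to $\Phi^+$ may depend on distant outcomes. The next lemma removes this dependence for one well-chosen interval. It uses the following condition, which holds throughout a protocol.

**(Rank)** For all $\tau$, all bulk intervals $\Gamma$ and all $m_\Gamma$, the vector $\langle m_\Gamma|\Phi_\tau$ has Schmidt rank at most $2^{2\chi}$ between $\Gamma$ and its complement.

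We also need the Fawzi–Renner theorem [18]. For every state $\rho_{ABQ}$ there is a channel $\mathcal R$ from $B$ to $BQ$ with $\mathcal F(\rho_{ABQ},\mathcal R(\rho_{AB}))\ge2^{-\mathrm I(A:Q|B)/2}$, where $\mathrm I$ is the conditional mutual information in bits. Consequently

$$\beta(\rho_{ABQ},\mathcal R(\rho_{AB}))^2\le \mathrm I(A:Q|B). \tag{6}$$

**Lemma 3.4.** Let $\|\Phi\|\le1$ and assume (Rank). Let $\Gamma$ be a bulk interval divided into consecutive intervals $\Gamma_0,Y_1,\Gamma_1,\dots,Y_N,\Gamma_N$, each of length $\ell$. Then there are an index $i$ and unitaries $D(k)$ on $\Gamma\setminus Y_i$, depending on the record only through $(\tau,m_\Gamma)$, such that

$$\|(U_{Y_i}(k)-D(k))\Phi^+\|\le a_K(\ell;\Phi^+)+4\sqrt{\chi/N}\qquad(k\in K).$$

*Proof.* Let $Q$ be the complement of $\Gamma$. Measure only the qudits in $\Gamma$. This gives normalized pure states $\rho^s$ with weights $q_s$, indexed by $s=(\tau,m_\Gamma)$, where $\sum_sq_s\le1$. In each of them, the chain rule and (Rank) give

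$$\sum_{i=1}^N\mathrm I(Y_i:Q|Y_{<i})=\mathrm I(Y_1\cdots Y_N:Q)\le2S(Q)\le4\chi .$$

Choose $i$ such that $\eta_s=\mathrm I(Y_i:Q|Y_{<i})_{\rho^s}$ satisfies $\sum_sq_s\eta_s\le4\chi/N$.

Let $\mathcal U$ be conjugation by $U_{Y_i}(k)$. Apply (6) with $A=Y_i$ and $B=Y_{<i}$. The channel $\mathcal R$ does not act on $Y_i$, so it commutes with $\mathcal U$. The triangle inequality and contractivity yield

$$\beta(\mathcal U\rho^s_{Y_iQ},\rho^s_{Y_iQ})\le2\sqrt{\eta_s}+\beta(\mathcal U\rho^s_{Y_{\le i}},\rho^s_{Y_{\le i}}). \tag{7}$$

The operator $q_s\rho^s_{Y_{\le i}}$ is the sum, over the outcomes in $Q$, of the marginals of the vectors $\Phi^+_{\tau m}$. Also, $Y_{\le i}$ is disjoint from $\Gamma_{i-1}\cup\Gamma_i$. Subadditivity of $\beta^2$, contractivity and (3) therefore give

$$\sum_sq_s\,\beta(\mathcal U\rho^s_{Y_{\le i}},\rho^s_{Y_{\le i}})^2\le d_K(Y_i,\Gamma_{i-1}\cup\Gamma_i;\Phi^+)^2\le a_K(\ell;\Phi^+)^2 .$$

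By (3), the left side of (7) is attained by a unitary $D(k)$ on $\Gamma\setminus Y_i$ that depends only on $s$ and $k$. Minkowski's inequality gives the claimed bound for the partially measured family. Measuring $Q$ does not change this norm, because $U_{Y_i}(k)-D(k)$ acts inside $\Gamma$. ∎

**Lemma 3.5.** Let $\|\Phi\|\le1$, assume (Rank), and put $K'=[K,K]$. For all $\ell,N\ge1$,

$$\tilde a_{K'}((2N+1)\ell;\Phi)\le8\kappa\Big(a_K(\ell;\Phi^+)+2\sqrt{\chi/N}\Big), \tag{8}$$

$$b_{K'}(4\ell;\Phi^+)\le\kappa\big(4\,b_K(\ell;\Phi)+2\,\tilde a_K(\ell;\Phi)\big). \tag{9}$$

*Proof.* For (8), let $\Gamma^-,I_0,\Gamma^+$ be consecutive bulk intervals with $|\Gamma^\pm|=(2N+1)\ell$. Apply Lemma 3.4 to each of $\Gamma^\pm$, and make these choices:

- $Y'$ is the union of the two selected intervals, and $I'$ is the interval between them.
- $Y$ consists of the first $\ell$ sites of $\Gamma^-$ and the last $\ell$ sites of $\Gamma^+$, and $I$ is the interval between them.
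- $Z=(\Gamma^-\cup\Gamma^+)\setminus Y'$, and $D(k)$ is the product of the two unitaries from Lemma 3.4.

Lemma 3.3 applies to $\Phi^+$ with $\delta_1=a_K(\ell;\Phi^+)$ and $\delta_2=2\delta_1+8\sqrt{\chi/N}$, and we have $I'\setminus Z=I_0$. The operators $B$ and $B'$ may depend on all outcomes. The resulting $V$ depends only on $\tau$ and the outcomes in $\Gamma^-\cup\Gamma^+$. It thus defines a compatible unitary on $\Gamma^-\cup\Gamma^+$, and (5) gives (8).

For (9), divide an interval $\Gamma$ of length $4\ell$ into consecutive quarters $Y,\Gamma^-,Y',\Gamma^+$. Apply Lemma 3.3 to $\Phi$ with $I=Y^>$, $I'=(Y')^>$ and $Z=\Gamma^-\cup\Gamma^+$, so that $I'\setminus Z=\Gamma^>$. We can take $\delta_1=b_K(\ell;\Phi)$, and compatible unitaries $D(k)$ with $\delta_2=\tilde a_K(\ell;\Phi)$. The resulting $V$ is compatible, so (5) transfers the bound to $\Phi^+$. ∎

### 3.3 Many rounds

**Proposition 3.6.** Let $0<\delta\le1$. Suppose a protocol satisfies $b_H(1;\Phi^{\rm in})=0$ and $a_H(1;\Phi^{\rm out})\le\delta$. If $n\ge3(60\chi/\delta^2)^R$, then

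$$b_{H^{(2R)}}(n;\Phi^{\rm out})\le(128\kappa^2)^R\delta .$$

*Proof.* Put $N=\lceil4\chi/\delta^2\rceil$ and $\lambda=2N+2\le12\chi/\delta^2$. Then $2\sqrt{\chi/N}\le\delta$.

First go backwards in time. By (4), $a_H(3;\cdot)\le\delta$ just after the last round. Alternate (8) and (4). By induction, just before the $j$-th round counted from the end,

$$\tilde a_{H^{(j)}}(3\lambda^j-2;\cdot)\le(16\kappa)^j\delta .$$

Put $\ell_*=3\lambda^R$ and $\alpha=(16\kappa)^R\delta$. We have shown that $\tilde a_{H^{(R)}}(\ell;\cdot)\le\alpha$ before every round, for all $\ell\ge\ell_*$.

Now go forwards. By (4), $b_{H^{(R)}}(\ell_*;\cdot)=0$ before the first round. Alternate (9) and (4), using $4\ell+2\le5\ell$. By induction, after round $t$ and the unitary that follows it,

$$b_{H^{(R+t)}}(5^t\ell_*;\cdot)\le(8\kappa)^t\alpha .$$

Since $5^R\ell_*\le n$, the claim follows. ∎

For Theorem 3.2 we need a version of the backward argument that starts from an overlap rather than from closeness in norm.

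**Lemma 3.7.** Suppose the bulk consists of $M$ consecutive windows of $s$ sites each. Let $\Phi,\Xi$ be unit families with $|\langle\Xi,\Phi\rangle|\ge p$ and $a_H(1;\Xi)\le\eta$. Then there are a window $J$ and a record-dependent orthogonal projection $\Pi$, supported outside $J$, with

$$\|\Pi\Phi\|\ge p-\sqrt\kappa\,Ms\eta .$$

Moreover, when $J$ is regarded as the bulk, $a_H(1;\Pi\Phi)\le3/\sqrt M$.

*Proof.* For window $j$, let $O_j$ be the sum of the operators $(U_I(k)-V)^\dagger(U_I(k)-V)$. The sum runs over $k\in H$ and over the triples $\Gamma^-,I,\Gamma^+$ in that window with $|\Gamma^\pm|=1$, and $V$ is optimal for $\Xi$. There are at most $\kappa s^2$ terms.

Let $\Theta_j$ be the spectral projection of $O_j$ for $[0,1/M]$. Markov's inequality gives $\|(1-\Theta_j)\Xi\|^2\le M\kappa s^2\eta^2$. The $\Theta_j$ have disjoint supports, so $\Pi_j=\Theta_1\cdots\Theta_j$ is a projection, with $\Pi_0=1$. It satisfies

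$$\|\Pi_j\Phi\|\ge|\langle\Pi_j\Xi,\Phi\rangle|\ge p-\|(1-\Pi_j)\Xi\|\ge p-\sqrt\kappa\,Ms\eta .$$

The $M$ vectors $(\Pi_{j-1}-\Pi_j)\Phi$ are orthogonal components of $\Phi$, so one of them has norm at most $1/\sqrt M$. Take that window and $\Pi=\Pi_{j-1}$. For each term of $O_j$,

$$\|(U_I(k)-V)\Pi\Phi\|\le\|(U_I(k)-V)\Theta_j\Pi\Phi\|+2/\sqrt M\le3/\sqrt M.\qquad∎$$

Call a vector $\Phi$ *ordered* if there are $k\in H$ and, on each bulk site $i$, a projection $Q_i$ with $Q_i\Phi=\Phi$ and $Q_iU_{\{i\}}(k)Q_i=0$. Merging sites preserves this property.

**Proposition 3.8.** Suppose $H=[H,H]$ and the initial vector of a protocol is ordered. Suppose the output has overlap at least $p>0$ with a unit family $\Xi$ satisfying $a_H(1;\Xi)=0$. Then

$$\log n=O\big(5^R\log(2\kappa\chi R/p)\big).$$

*Proof.* Put $M_0=\lceil19/p^2\rceil$ and $s_0=9M_0$. Define recursively

$$\eta_t=\frac{p}{2(R+1)\sqrt\kappa\,s_t},\qquad M_{t+1}=\Big\lceil\Big(\frac{80\kappa}{p\,\eta_t}\Big)^2\Big\rceil,\qquad s_{t+1}=3M_{t+1}(2\chi M_{t+1}+1)s_t .$$

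Then $s_{t+1}\le(2\kappa\chi R/p)^{O(1)}s_t^5$. It therefore suffices to derive a contradiction from $n\ge s_R$.

Let $\Phi^t$ be the family after $t$ rounds and the unitary that follows them. We prove the following by downward induction on $t$: after merging sites so that $s_t$ bulk sites remain, there is a unit family $\Xi^t$ with

$$a_H(1;\Xi^t)\le\eta_t,\qquad|\langle\Xi^t,\Phi^t\rangle|\ge p-\frac{(R-t)p}{2(R+1)} .$$

For $t=R$ this is the hypothesis.

Assume it for some $t\ge1$. Undo the last unitary and merge the bulk sites in threes. By (4), the same bounds hold for the family $\Phi^+$ just after round $t$. Apply Lemma 3.7 with $M_t$ windows, and merge everything outside the chosen window into the end sites. The lemma loses at most $p/(2(R+1))$, so in particular $\|\Pi\Phi^+\|\ge p/2$. Define

$$\phi_\tau=\sum_m|m\rangle\otimes\Pi_{\tau m}\Phi^+_{\tau m}.$$

For an interval $\Gamma$ in the window, $\langle m_\Gamma|\phi_\tau$ is obtained from $\langle m_\Gamma|\Phi^{t-1}_\tau$ by an operator outside $\Gamma$. Hence $\phi$ satisfies (Rank). Inequality (8) with $N=\chi M_t$ gives

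$$a_H(2N+1;\phi)\le40\kappa/\sqrt{M_t}\le p\,\eta_{t-1}/2 .$$

Merge the bulk sites in groups of $2N+1$ and put $\Xi^{t-1}=\phi/\|\phi\|$. Since $\Pi$ is a projection, $\langle\Xi^{t-1},\Phi^{t-1}\rangle=\|\Pi\Phi^+\|$. This completes the induction.

At $t=0$, undo the first unitary, merge in threes, and apply Lemma 3.7 with $M_0$ windows of three sites. We obtain $\phi=\Pi\Phi^{\rm in}$ with $\|\phi\|\ge p/2$ and $a_H(1;\phi)\le3/\sqrt{M_0}<p/\sqrt2$.

Let $i$ be the middle site of the window. Since $\Pi$ acts outside the window, $Q_i\phi=\phi$. So $U_{\{i\}}(k)\phi$ is orthogonal to $V\phi$ for every unitary $V$ on the two neighbouring sites. This gives $a_H(1;\phi)\ge\sqrt2\|\phi\|\ge p/\sqrt2$, a contradiction. ∎

### 3.4 The strip as a chain

Let $S$ be the set of edges of the rectangle $[-w,L+w]\times[-w,w]$, and let $\partial$ be the set of vertices on its perimeter. Introduce a reference register $\mathbb C^{|G|}$ for each vertex in $\partial$, and put

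$$\Omega\propto\sum_\theta\big|\theta|_\partial\big\rangle\otimes|\mathsf d\theta\rangle_S ,$$

where $\theta$ ranges over functions on the rectangle.

The states $\Omega$ and $\Psi$ have the same marginal on $S$. Indeed, fixing $\omega=\theta|_\partial$ in (1) gives $\Psi\propto\sum_\omega\psi_\omega\otimes\psi'_\omega$, with factors inside and outside $S$. Both factors depend only on the class of $\omega$ under global right multiplication. The edges outside $S$ form a connected graph containing $\partial$, so the vectors $\psi'_\omega$ for different classes are orthogonal and have equal norms. Both marginals are thus proportional to $\sum_\omega|\psi_\omega\rangle\langle\psi_\omega|$.

The circuit and $F$ act only on $S$ and its ancillas. We may therefore replace $\Psi$ by $\Omega$ without changing the error or the fidelity.

*Column* $i$ consists of the vertical edges and reference registers at abscissa $i$, the horizontal edges between abscissas $i-1$ and $i$, and the ancillas on these edges. Starting from column $1$, form $n=\lfloor(L-1)/T\rfloor$ bulk sites of $T$ columns each. The remaining columns form the two end sites.

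Fixing $\theta$ on one column shows that $\Omega$ has Schmidt rank at most $|G|^{2w+1}$ across each cut. In each layer $O(w)$ gates cross a cut, and supports spread by at most one column. The circuit is thus a protocol with $\chi=O(wT)$.

For $c\in G$, let $|\theta;c\rangle$ be the basis vector $\big|\theta|_\partial\big\rangle|\mathsf d\theta\rangle$ with each label $x_j$ replaced by $\theta(v_{j-1})\,c\,\theta(v'_{j-1})^{-1}$. Write $\theta_0=\theta(v_0)$ and $\theta_L=\theta(v_L)$. Since $\hat y_j=\theta_0\theta(v_j)^{-1}$, the target state is

$$F\Omega\propto\sum_\theta f(\theta_0\theta_L^{-1})\,|\theta;\theta_0^{-1}h\theta_0\rangle. \tag{10}$$

Given $k_-,k_+\in G$, to *rotate* a column means to multiply $\theta$ on the right by $k_-^{-1}$ in its rows $\le0$ and by $k_+^{-1}$ in its rows $\ge1$. Let $U_I$ perform this operation on the reference registers of the columns in $I$.

**Lemma 3.9.** For $1\le i<j\le L-1$ there are unitaries $V_i$ on column $i$ and $V_j'$ on column $j$, independent of $c$, with the following properties.

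1. If $k_+=c^{-1}k_-c$, then $V_iV'_jU_{\{i+1,\dots,j-1\}}|\theta;c\rangle=|\theta';c\rangle$, where $\theta'$ is $\theta$ rotated on columns $i,\dots,j-1$.
2. If also $k_+=k_-$, then $V_iU_{\{>i\}}|\theta;c\rangle=|\theta';c\rangle$, where $\theta'$ is $\theta$ rotated on all columns $\ge i$. This holds for $i=L-1$ as well.

*Proof.* Under the stated conditions, rotation leaves all vertical labels unchanged. It changes a horizontal label $\theta(p)\theta(q)^{-1}$, with $q$ to the right of $p$, only when exactly one endpoint is rotated. The change is then right multiplication by $\theta(q)k^{\pm1}\theta(q)^{-1}$, where $k\in\{k_-,k_+\}$ is determined by the row.

The value $\theta(q)$ can be read within its own column. Use the vertical edges with the bottom reference for rows $\le0$, and with the top reference for rows $\ge1$. No $x$-edge is used, so the reading does not involve $c$. The required multiplications are therefore controlled permutations on columns $i$ and $j$. We include the rotation of the references of column $i$ in $V_i$. ∎

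### 3.5 Proofs of the lower bounds

*Proof of Theorem 3.1.* We first show that, for each task, the ideal input has $b_H(1;\cdot)=0$ and the ideal output satisfies

$$a_H(1;\cdot)=0,\qquad b_{H^{(2R)}}(n;\cdot)\ge b_0 \tag{11}$$

for a constant $b_0>0$. We may assume $n\ge1$, since the theorem is immediate otherwise.

(a) Let $H=Z(C)$ act with $k_+=k_-=k$. Every element of $H$ commutes with every twist $\theta_0^{-1}h\theta_0$ in (10). Lemma 3.9 gives $b_H(1;\Omega)=0$. Rotating bulk columns leaves $\theta_0$ and $\theta_L$ fixed, so it also gives $a_H(1;\Omega')=0$ for the normalized target $\Omega'$.

We claim that some $k\in H^{(2R)}$ has the property that $g\mapsto f(k^{-1}g)$ is not proportional to $f$. Otherwise $f$ would span a one-dimensional representation of $H^{(2R)}$, and so would be left-invariant under $H^{(2R+1)}$. This subgroup is normal in $G$ and lies in $E(C)$. The irreducible representation $\pi$ is nontrivial on it, hence has no nonzero vector fixed by it. Averaging (2) over the subgroup would give $f=0$, which is false.

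The left end site can read $\theta_0$. The right end site can read $\theta_L$ and change it using the vertex operators at $v_L$. So there is a projection $Q$ on the two end sites which, controlled on $\theta_0$, projects the variable $\theta_L$ onto $\sum_gf(\theta_0g^{-1})|g\rangle$. It fixes $\Omega'$.

By Lemma 3.9, $U_{\{n+1\}}(k)\Omega'$ agrees up to a bulk unitary with the state $\Omega'_k$ obtained from (10) by using the amplitude $f(\theta_0k^{-1}\theta_L^{-1})$. For every bulk unitary $V$,

$$|\langle V\Omega',U_{\{n+1\}}(k)\Omega'\rangle|^2\le\|Q\Omega_k'\|^2=\frac1{|G|}\sum_{\theta_0\in G}\frac{|\langle f,f(\theta_0k^{-1}\theta_0^{-1}\,\cdot\,)\rangle|^2}{\|f\|^4}<1 .$$

The last inequality holds because the term $\theta_0=e$ is less than one. There are only finitely many choices of $f$ and $k$, so (11) follows.

(b) We may assume $w\le L/4$, since the conclusion is immediate otherwise. Let $H=G$. On the top side of the square, take the input

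$$\sum_{\theta_0,\dots,\theta_L}|\theta_0,\dots,\theta_L\rangle_{\rm ref}\otimes|\theta_0\theta_1^{-1},\dots,\theta_{L-1}\theta_L^{-1}\rangle ,$$

with $k$ acting on the references by $\theta_j\mapsto\theta_jk^{-1}$. Put every $x$-edge in the uniform superposition and all other qudits in $|e\rangle$.

Form bulk sites from groups of $T$ columns at distance more than $w$ from both vertical sides. Each bulk site contains a piece of the top side and a piece of the bottom side. Again $\chi=O(wT)$, and $L=O((n+1)T)$.

Every $\Lambda^h$ fixes the $x$-edges in this state. The ideal measurement therefore only projects onto the conjugacy class of $\theta_0\theta_L^{-1}$. The proof of Lemma 3.9, for a single row, gives $b_H(1;\cdot)=0$ for the input and $a_H(1;\cdot)=0$ for the ideal output family.

The class $\{e\}$ has probability $1/|G|$ and forces $\theta_0=\theta_L$ in the reference. Acting with $k\ne e$ on the right end site violates this equality, and no bulk unitary can restore it. Thus (11) holds with $b_0=\sqrt{2/|G|}$.

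Now let the actual circuit have error $\varepsilon$. Apply Uhlmann's theorem, separately for each reported label in case (b). The output family is within distance $\varepsilon$ of a family obtained by tensoring each ideal output vector with a unit family of ancilla vectors. By (3) and multiplicativity of the fidelity, this tensoring changes neither $a$ nor $b$. Hence

$$a_H(1;\Phi^{\rm out})\le2\varepsilon,\qquad b_{H^{(2R)}}(n;\Phi^{\rm out})\ge b_0-2\varepsilon .$$

Put $\delta=\tfrac14b_0(128\kappa^2)^{-R}$. For large enough $c_0$ we have $2\varepsilon\le\delta$. If $n\ge3(60\chi/\delta^2)^R$, Proposition 3.6 would give $b_0-\delta\le b_0/4$, which is false. So $n<3(60\chi/\delta^2)^R$. Substituting $\chi=O(wT)$ and $L=O((n+1)T)$ proves the theorem. ∎

*Proof of Theorem 3.2.* Split (10) according to the value $c=\theta_0^{-1}h\theta_0$. This writes the normalized target as $|C|^{-1/2}\sum_c\Xi_c$, a sum of $|C|$ orthonormal vectors. For some $c$ and some unit family $\zeta$ of ancilla vectors, the output therefore has overlap at least $\mathcal F/\sqrt{|C|}$ with $\Xi_c\otimes\zeta$.

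Let $H=P$ act with $k_-=k$ and $k_+=c^{-1}kc$. Lemma 3.9 gives $a_H(1;\Xi_c\otimes\zeta)=0$.

Since $P$ is normal and $P\not\subseteq Z(C)$, some $k\in P$ does not commute with $c$. In a bulk column $i$, read $\theta(v_i)$ from the bottom reference and $\theta(v_i')$ from the top reference. Let $Q_i$ project onto

$$\theta(v_i)^{-1}\,x_{i+1}\,\theta(v'_i)=e .$$

Then $Q_i\Omega=\Omega$. The action of $k$ changes the value $e$ to $kc^{-1}k^{-1}c\ne e$. So $\Omega$ is ordered, and Proposition 3.8 gives the result. ∎

To obtain part 3 of Theorem 1.1, note that $P\subseteq G^{(j)}$ for all $j$. Since $R\le T$, Theorem 3.1 gives $\log L=O(T^2+T\log w)$.

For the bound on rounds in Corollary 1.2, suppose $2R+1<d$. Then $G^{(2R+1)}\neq\{e\}$, and some irreducible representation of $G$ is nontrivial on it. Theorem 3.1 then bounds $L$ by a constant.

## 4 Adaptive ground state preparation for an arbitrary finite group

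**Theorem 4.1.** For every finite group $G$, the state (1) on a patch with $L\times L$ vertices can be prepared exactly from a product state by an adaptive local circuit of depth $O(\log\log L)$.

We use two standard constant-depth adaptive operations: teleportation along a path, and fan-out of a computational-basis label along a path (see [2, Section 5.2]). They can run in parallel on any collection of paths that uses each edge a bounded number of times.

We also use the following case of the theorem of Folkertsma and Speelman, in the form reported in [11, Section 1.4].

**Fact 4.2** ([4]). Every family of reversible classical circuits of size $\operatorname{poly}(r)$ and depth $O(\log r)$ has an exact constant-depth implementation by one-qubit gates, two-qubit gates and unbounded fan-out gates. It uses $\operatorname{poly}(r)$ ancillas, which are returned to $|0\rangle$.

Such an implementation on $m$ registers runs in constant adaptive depth on an $m\times m$ *work square*, by the usual crossbar layout [19]. Store the registers on the diagonal and give each gate of a layer its own row. Teleport the gate's qubits vertically to that row, perform the gate along the row, and teleport them back.

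*Proof of Theorem 4.1.* For $\ell$ a power of two, let $\Psi_\ell$ be the state (1) on the grid of vertices whose coordinates are multiples of $\ell$. Store each edge label next to its left or lower endpoint.

Start with the least power of two $\ell\ge L$. This grid has one vertex, so there is nothing to prepare. We may assume that ancillas fill the whole square of side $\ell$, because the excess can be folded back onto the patch at constant cost in density.

We refine from spacing $\ell$ to spacing $\ell'=\ell/r$. Divide the plane into half-open cells of side $\ell$, and let $o(v)$ be the lower left corner of the cell containing $v$.

1. For each new vertex $v$, prepare a register $\varphi(v)$ in the uniform superposition. At old vertices set $\varphi(v)=e$.
2. For each fine edge with head $p$ and tail $q$, compute the label $\varphi(p)\,\omega\,\varphi(q)^{-1}$. Here $\omega=e$ if $o(p)=o(q)$. Otherwise $\omega$ is the label of the coarse edge with head $o(p)$ and tail $o(q)$.
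3. Erase each $\varphi(v)$, which equals the product of at most $2r$ fine labels or their inverses along a path inside its cell. Erase each coarse label, which equals a product of $r$ fine labels.

The substitution $\theta(v)=\varphi(v)\theta(o(v))$ shows that the result is $\Psi_{\ell'}$.

For one cell, each of steps 2 and 3 involves $O(r^2)$ registers in that cell and its neighbours. Balanced trees for copying and multiplication give reversible circuits of size $\operatorname{poly}(r)$ and depth $O(\log r)$. By Fact 4.2 they run in constant depth on a work square of side $m\le r^\alpha$, for a constant $\alpha$ and all $r\ge2$.

Let $r$ be the largest power of two with $r^{\alpha+1}\le\ell$, and suppose $r\ge2$. Then $m\le\ell'$, so the work square fits in the cell. To gather the registers, number them. Move register $s$ horizontally to offset $s$ within its own subcell of side $\ell'$. Then move it vertically to row $s$ of the work square, and horizontally to the diagonal. These paths use each edge a bounded number of times. The cells can be processed in a bounded number of classes with disjoint neighbourhoods, so one refinement has constant depth.

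Each refinement reduces $\log\ell$ by at least the fraction $1/(2\alpha+2)$. After $O(\log\log L)$ refinements we have $\ell<2^{\alpha+1}$. A final refinement with $r=\ell$ then needs only a bounded number of local gates per cell. ∎

## 5 Implementing group multiplication in a strip

Define the prefix-product unitary by $\mathrm{Pre}\,|y_1,\dots,y_L\rangle=|\hat y_1,\dots,\hat y_L\rangle$.

**Lemma 5.1.** For every finite group and $2\le w\le L$, both $\mathrm{Pre}$ and its inverse have exact adaptive circuits of width $w$ and depth $O(\log L/\log w)$.

*Proof.* We use the radix-$r$ version of the Brent–Kung scheme [16].

1. Divide the registers into blocks of $r$ and take prefix products within each block.
2. Recursively take prefix products of the last registers of the blocks.
3. Left-multiply the other registers of each block by the last register of the preceding block.

This gives $O(\log L/\log r)$ stages. Each stage consists of operations on at most $r$ registers, and different operations occupy disjoint intervals. Each operation is a reversible circuit of size $\operatorname{poly}(r)$ and depth $O(\log r)$. In step 1, the inputs are erased using $y_j=\hat y_{j-1}^{-1}\hat y_j$. By Fact 4.2, each operation and its inverse run in constant depth on a work square of side $m\le r^\alpha$, for a constant $\alpha$.

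Take $r=\lfloor w^{1/(2\alpha)}\rfloor$ and suppose $r\ge2$, so that $m^2\le w$. Divide $m^2$ rows of the strip into $m$ bands of height $m$. The $s$-th operation from the left gets a work square in band $s\bmod m$, starting at the column of its leftmost register. Two operations in the same band start at least $m$ columns apart, so their squares are disjoint.

Each register travels along its own column to a separate row of the band, and then along that row to the work square. These paths use each edge a bounded number of times. Every stage therefore has constant depth, and $\log r=\Omega(\log w)$.

If this choice gives $r<2$, then $w$ is bounded, and we use $r=2$ instead. Each operation is then a two-qudit gate, performed by teleportation along the ribbon itself. This case does not use Fact 4.2.

The inverse is obtained by running the inverse operations in reverse order. ∎

For a closed ribbon, apply the lemma to each of the four sides. Then combine the sides using three fan-outs and local multiplications.

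## 6 Adaptive implementation of ribbon operators and charge measurements

**Theorem 6.1.** For every finite group and $2\le w\le L$, pair creation and charge measurement have exact adaptive circuits of width $w$ and depth $O(\log L/\log w)$. For a solvable label, pair creation has an exact circuit of constant depth and bounded width.

The reduction to group multiplication follows the approach of [2, Sections 6 and 7]. We give a direct version.

*Proof.* After $\mathrm{Pre}$ is applied, $\Lambda^h$ is a product of local gates. If $h$ is stored in a register, fan it out along the ribbon before applying these gates, and undo the fan-out afterwards. Thus $\Lambda^h$, its controlled version, and the reversible computation of $\hat y_L$ each cost a bounded number of calls to Lemma 5.1.

*Pair creation.* Let $\Psi^g$ be the component of $\Psi$ with $\hat y_L=g$. The operator $A^g_{v_L}$ fixes $\Psi$ and maps $\hat y_L$ to $\hat y_Lg^{-1}$. Hence $A^g_{v_L}\Psi^g=\Psi^e$. Compute $\hat y_L$ into a register near $v_L$, and apply the vertex operator controlled on that register:

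$$\Psi\longmapsto\sum_g|g\rangle\otimes\Psi^g\longmapsto\Big(\sum_g|g\rangle\Big)\otimes\Psi^e .$$

Rotate the register into the normalized version of $\sum_gf(g)|g\rangle$, and undo the previous two steps. The result is proportional to $f(\hat y_L)\Psi$. Applying $\Lambda^h$ gives the target state of (2).

*Solvable labels.* Here $\hat y_j^{-1}h\hat y_j$ and $f(\hat y_L)$ depend only on the prefix products modulo $P$. Copy the cosets $y_jP$ into ancillas and compute their prefix products in the solvable group $G/P$. For a solvable group, $\mathrm{Pre}$ and its inverse have constant-depth adaptive circuits along the line [2, Lemma 5.1]. The procedure above then applies with a register holding a coset, and with vertex operators indexed by fixed coset representatives.

*Charge measurement.* Compute the holonomy $g$ into a register and measure only its conjugacy class. Controlled on $g$, prepare a second register in the uniform superposition over the centralizer of $g$. Apply $\Lambda$ controlled on this register. Within each holonomy sector, this maps $\psi$ to a multiple of $\sum_h|h\rangle\otimes\Lambda^h\psi$.

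The translation $|h\rangle\mapsto|hk^{-1}\rangle$ has the same effect on this state as replacing $\psi$ by $\Lambda^k\psi$. Measuring the isotypic component of these translations therefore applies the required projection to $\psi$. This measurement involves only the two auxiliary registers. Finally, undo the controlled $\Lambda$, the preparation of the second register, and the computation of $g$. ∎

Theorems 4.1 and 6.1 prove parts 1 and 2 of Theorem 1.1, and the positive direction of part 4. For the converse, let $(C,\pi)$ be non-solvable. If $P\not\subseteq Z(C)$, Theorem 3.2 applies. Otherwise $P\subseteq Z(C)^{(j)}$ for every $j$ and $\pi$ is nontrivial on $P$, so Theorem 3.1(a) applies. In either case constant depth forces $w\ge L^{\Omega(1)}$. Together with the constructions of [2] for solvable groups, this also completes the proof of Corollary 1.2.
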